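# Two-loop colour-suppressed and electroweak penguin amplitudes in QCD factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Of the leading-power penguin coefficients in charmless two-body $B$ decays, only $a_4^p$ has been known at next-to-next-to-leading order (NNLO). We obtain the two-loop form-factor terms of the colour-suppressed QCD penguin amplitude $\alpha_3$ for $\omega$ and $\phi$ mesons and of the electroweak penguin coefficients $a_7$, $a_9$, $a_{10}$. We also extend $a_4^p$ to the electroweak penguin operators. The $\mathcal O(\alpha_s^2)$ kernels of all ten four-quark operators are then known in every leading-power flavour topology, except for the emission of a flavour-singlet pseudoscalar. The results hold for arbitrary charm mass and distribution amplitude. The two-loop term increases the imaginary part of $\alpha_3$ about fourfold.

## 1 Introduction

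A direct CP asymmetry is governed by the strong phase between two amplitudes with different CKM factors. For charmless two-body $B$ decays this phase is calculable in the heavy-quark limit, where QCD factorization [1, 2] gives

$$
\langle M_1M_2|Q_i|\bar B\rangle=i\,\frac{m_B^2}{4}\,F^{BM_1}(0)\,f_{M_2}\int_0^1\!du\;T_i(u)\,\phi_{M_2}(u)+(M_1\leftrightarrow M_2)+\text{spectator scattering}.\tag{1.1}
$$

Here $F^{BM_1}$ is a form factor and $\phi_{M_2}$ a light-cone distribution amplitude (LCDA). The kernels $T_i$ become complex at one loop, so the first correction to an asymmetry requires NNLO accuracy.

Spectator scattering was computed at $\mathcal O(\alpha_s^2)$ in [3], and the two-loop form-factor terms of the tree amplitudes in [4, 5]. The QCD penguin coefficient $a_4^p$ was built up from the dipole operator [6] and the current-current operators [7]. Bell, Beneke, Huber and Li [8] completed it with the operators $Q_{3-6}$.

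Three further penguin amplitudes arise at leading power. The colour-suppressed QCD penguin amplitude enters $B\to\phi K^{(*)}$, $B\to\omega K^{(*)}$ and $B_s\to\phi\phi$ alongside $a_4^p$. The two electroweak penguin amplitudes drive isospin breaking in decays such as $B\to\pi K$. To our knowledge their vertex corrections are available only at one loop. In addition, the operators $Q_{7-10}$ are omitted from $a_4^p$ in [8].

This paper supplies these two-loop terms. We show that they require no new loop integrals. Charge conjugation of a single fermion line and Fierz rearrangement reduce them to the kernels of [4, 5, 7, 8]. The usual $\overline{\rm MS}$ scheme violates both symmetries, and our main task is to determine the violation at two loops.

The one-loop relation between the two chiralities is due to [1]. We adapt the open-index renormalization that Kränkl and Manashov [9] used for three-quark operators. Finite changes of evanescent basis were developed in [10, 11], and two-loop poles for general Dirac structures were recently tabulated in [12]. The reduction of penguin loops to a few building blocks is familiar from $b\to s\gamma$ [13].

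We do not treat power-suppressed coefficients such as $a_6^p$, or QED corrections to the matrix elements. We also exclude $\alpha_3$ for $\eta$ and $\eta'$, which involves two-gluon Fock states [14].

Section 2 fixes the notation and states the published input. Section 3 derives and checks the kernels. Section 4 assembles the amplitudes and evaluates them numerically, and section 5 concludes. Two appendices contain the renormalization constants and the intermediate algebra.

## 2 Theoretical framework

### 2.1 Penguin amplitudes in QCD factorization

In the notation of [2], the penguin part of the $b\to D$ transition operator ($D=d,s$) is

$$
\mathcal T^p_A\supset\sum_{q=u,d,s}\Big\{\big(\alpha_4^p+\tfrac32e_q\alpha^p_{4,\rm EW}\big)A([\bar q_sq][\bar qD])+\big(\alpha_3^p+\tfrac32e_q\alpha^p_{3,\rm EW}\big)A([\bar q_sD][\bar qq])\Big\}.\tag{2.1}
$$

At leading power $\alpha_4^p=a_4^p$, $\alpha_{4,\rm EW}=a_{10}$ and $\alpha_{3,\rm EW}=a_9\mp a_7$. The upper sign applies to a pseudoscalar $M_2$ and the lower sign to a longitudinal vector $M_2$. We consider the form-factor term throughout.

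We write $a=\alpha_s(\mu)/4\pi$, $L=\ln(\mu^2/m_b^2)$, $\bar u=1-u$ and $d=4-2\epsilon$. We take three colours and five flavours, so $\beta_0=23/3$. Terms of order $a^3$ are dropped.

### 2.2 Operator bases

We use the CMM basis [15] as in [8]. The colour structures are $S=1\otimes1$ and $O=T^A\otimes T^A$. The Dirac structures are $G_n=\gamma^{\mu_1}\!\cdots\gamma^{\mu_n}\otimes\gamma_{\mu_1}\!\cdots\gamma_{\mu_n}$, and $A_n$ denotes $G_n$ with antisymmetrized indices.

- $Q_2^p$ and $Q_1^p$ are $SG_1$ and $OG_1$ in $(\bar p_L\cdots b_L)(\bar D_L\cdots p_L)$, with $p=u,c$.
- $Q_{3},\dots,Q_6$ are $SG_1,OG_1,SG_3,OG_3$ in $(\bar D_L\cdots b_L)\sum_q(\bar q\cdots q)$.
- $Q_{7},\dots,Q_{10}$ follow from $Q_3,\dots,Q_6$ by $\sum_q\to\sum_q\frac32e_q$. Up to the factor $3/2$ this is the choice of [16].

It is convenient to introduce

$$
B_1=G_1,\quad B_3=G_3-10G_1,\quad B_5=G_5-20G_3+64G_1,\quad B_7=G_7-14G_5-56G_3+384G_1,\tag{2.2}
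$$

which satisfy

$$
A_1=B_1,\qquad A_3=B_3+6\epsilon B_1,\qquad A_5=B_5+20\epsilon B_3+60\epsilon(1+\epsilon)B_1.\tag{2.3}
$$

The evanescent structures $E^{(1)},E^{(2)}$ are $B_3-6B_1$ and $B_5$ for $Q_{1,2}^p$. For the penguin operators they are $B_5$ and $B_7+14B_5$. The renormalized physical operators $[Q_i]$ are therefore minimally subtracted in the basis $B_n$.

In four dimensions $B_5=B_7=0$ and $B_3=\pm6B_1$. The upper sign holds if the second bilinear is left-handed, the lower if it is right-handed.

### 2.3 Known hard-scattering kernels

We use three published results. The first is the colour-allowed tree amplitude [4, 5], whose kernels for $Q_2$ and $Q_1$ are

$$
T_2=1+\tfrac29a^2V_2(u),\qquad T_1=\tfrac29\big[aV(u)+a^2V_1(u)\big].\tag{2.4}
$$

The functions $V,V_1,V_2$ are the integrands of $V^{(1)},V^{(2)}_1,V^{(2)}_2$ in eqs. (29) and (31) of the second paper of [4].

The second is the set of kernels $\widetilde T_i$ of $a_4^p$, $i=1p,2p,3,\dots,6$, through two loops [7, 8]. At lowest order

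$$
\widetilde T_{3,4,5,6}=\tfrac13,\ \tfrac49,\ \tfrac{16}3,\ \tfrac{64}9,\qquad \widetilde T_{8g}=aT_8,\qquad T_8=-\frac{8}{9\bar u}.\tag{2.5}
$$

The third is the operator renormalization matrix [10, 17]. The entries we need are listed in appendix A.

## 3 NNLO calculation

### 3.1 Operator insertions and diagrams

In a *vertex-type* diagram no two fields of the operator are contracted with each other. These are all the diagrams of an operator with four distinct flavours, so they can be renormalized and factorized on their own. They define three sets of kernels.

- $T_i^L$ and $T_i^R$ are the right insertions, in which the left- or right-handed part of $(\bar q\cdots q)$ forms $M_2$.
- $T_i^W$ is the wrong insertion, in which $M_2=[\bar qD]$. Only the left-handed part contributes at leading power.

The remaining diagrams are *penguin-type*. They are independent of the flavour of the produced $q\bar q$ pair, and so contribute only to $\alpha_4^p$ and $\alpha_3^p$. Counterterms are assigned to the class of diagrams that they subtract.

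A kernel is defined by the matrix element of a renormalized operator. Any identity between renormalized operators therefore holds for their kernels.

### 3.2 Calculation of the counterterms

We first construct a scheme for vertex-type diagrams that respects the symmetries we need. Number the fields of $(\bar\psi_1\Gamma\psi_2)(\bar\psi_3\Gamma'\psi_4)$. Let $s_j^{\mu\nu}$ and $T_j^A$ insert $\frac12[\gamma^\mu,\gamma^\nu]$ and $T^A$ next to field $j$, with a minus sign for $j=2,4$. Put $X_{jk}=s_j^{\mu\nu}s_{k\,\mu\nu}$ and $t_{jk}=-T_j^AT_k^A$.

On a Lorentz and colour singlet $\sum_js_j=\sum_jT_j=0$. Complementary pairs therefore agree ($X_{12}=X_{34}$, and so on), and we may write

$$
\begin{aligned}
X_{12}&=\tfrac13d(d-1)-4\xi,& X_{13},\,X_{14}&=\tfrac13d(d-1)+2\xi\pm Y,\\
t_{12}&=\tfrac13(C_F+\theta),& t_{13},\,t_{14}&=\tfrac13C_F-\tfrac16\theta\mp w .
\end{aligned}\tag{3.1}
$$

The Dirac and colour algebra gives

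$$
\xi A_n=\big[n(d-n)-\tfrac16d(d-1)\big]A_n,\qquad YA_n=A_{n+2}+n(n-1)(d-n+1)(d-n+2)A_{n-2},\tag{3.2}
$$

$$
\theta S=\tfrac83S,\qquad\theta O=-\tfrac{11}6O,\qquad wS=O,\qquad wO=\tfrac29S+\kappa O .\tag{3.3}
$$

The constant $\kappa=(N_c^2-4)/(4N_c)=5/12$ comes from $d^{ABC}d^{ABC}$. We display a colour operator $m$ as $(m_{SS},m_{SO},m_{OS},m_{OO})$, meaning $mS=m_{SS}S+m_{SO}O$ and $mO=m_{OS}S+m_{OO}O$.

Following [9], we renormalize the product of the four fields with open indices. The one-loop counterterm is $-\frac a{4\epsilon}\sum_{j<k}t_{jk}X_{jk}$.

A two-loop counterterm carries at most eight Dirac matrices, with an even number on each leg. Its antisymmetric ranks can be $(2,2)$, $(4,4)$, $(4,2,2)$, $(2,2,2)$ or $(2,2,2,2)$, the last from two disjoint exchanges. Up to lower terms these are $X_{jk}$, $X_{jk}^2$, $\{X_{jk},X_{jl}\}$, $[X_{jk},X_{jl}]$ and $X_{jk}X_{lm}$. The colour factors are likewise at most quadratic in the $t_{jk}$.

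The Feynman rules have the same form on every leg. The counterterm is thus invariant under the group $S_3$ that permutes the pairs $12$, $13$, $14$. After inserting (3.1) we discard terms whose coefficients are regular in $\epsilon$, which is a finite renormalization with the same symmetry. With the double pole fixed by the usual pole equation,

$$
\mathcal Z=1+\frac a\epsilon H+a^2\Big[\frac{H(H-\beta_0)}{2\epsilon^2}+\frac K\epsilon\Big],\qquad H=-\tfrac83+\theta\xi+wY.\tag{3.4}
$$

Both $(\theta,w)$ and $(\xi,Y)$ are $S_3$ doublets. Polynomials of degree at most two in a doublet contain two singlets, two doublets and one sign representation. There are therefore $4+4+1$ invariants:

$$
\begin{aligned}
K={}&c_1+c_2\sigma+(c_3+c_4\sigma)(Y^2+12\xi^2)+(c_5\theta+c_6\theta')\xi+(c_5w+c_6w')Y\\
&+(c_7\theta+c_8\theta')\big(\tfrac1{12}Y^2-\xi^2\big)+(c_7w+c_8w')\{\xi,Y\}+c_9[\theta,w][\xi,Y],
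\end{aligned}\tag{3.5}
$$

where $\sigma=\theta^2+12w^2$, $\theta'=12w^2-\theta^2$ and $w'=\{\theta,w\}$.

Denote the operators renormalized with $\mathcal Z$ by $\{Q(\Gamma)\}$. They are contractions of one finite open-index operator. Hence they obey all four-dimensional Dirac and Fierz identities, and their definition is invariant under exchanges of legs.

Both $\mathcal Z$ and the CMM factor $Z$ remove all vertex-type divergences. So $Z=\mathcal ZF$ with $F$ regular at $\epsilon=0$, and $[Q(\Gamma)]=\{Q(F\Gamma)\}$.

In the basis $B_n$, expand $H=H_0+\epsilon H_1+\epsilon^2H_2+\dots$ and $K=K_0+\epsilon K_1+\dots$, and write $F=1+aF^{(1)}+a^2F^{(2)}$. At one loop, $Z^{(1)}=H_0/\epsilon$ and $F^{(1)}=-(H-H_0)/\epsilon$. At two loops,

$$
Z^{(2)}=\frac{H_0(H_0-\beta_0)}{2\epsilon^2}+\frac1\epsilon\Big(K+\tfrac12[H_0,F^{(1)}]+\tfrac12\beta_0F^{(1)}\Big)-\tfrac12F^{(1)\,2}+F^{(2)}.\tag{3.6}
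$$

Since $Z^{(2)}$ consists of poles only, its simple pole $Z^{(2),1}$ and the value of $F^{(2)}$ at $\epsilon=0$ are

$$
\begin{aligned}
Z^{(2),1}&=K_0-\tfrac12[H_0,H_1]-\tfrac12\beta_0H_1,\\
F^{(2)}&=-K_1+\tfrac12[H_0,H_2]+\tfrac12\beta_0H_2+\tfrac12H_1^2 .
\end{aligned}\tag{3.7}
$$

With the known $Z^{(2),1}$, the first line gives sixteen linear equations for nine unknowns (appendix B). They have the unique solution

$$
(c_1,\dots,c_9)=\Big(-\tfrac{334}{27},\ \tfrac23,\ \tfrac7{54},\ -\tfrac1{48},\ \tfrac{139}{36},\ -\tfrac16,\ -\tfrac5{12},\ -\tfrac3{16},\ -\tfrac14\Big).\tag{3.8}
$$

The second line then gives table 1. On $B_1$ and $B_3$ the one-loop term is diagonal, $F^{(1)}B_n=-h_nB_n$, with $h_1=\frac13\theta+6w$ and $h_3=-\frac{11}3\theta+14w$.

**Table 1.** The colour operators $F_{nm}$, defined as the coefficient of $B_m$ in $F^{(2)}B_n$.

| | $SS$ | $SO$ | $OS$ | $OO$ |
|---|---|---|---|---|
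| $F_{11}$ | $-893/81$ | $-1391/36$ | $553/162$ | $-5717/324$ |
| $F_{13}$ | $35/18$ | $341/72$ | $-91/324$ | $35/108$ |
| $F_{31}$ | $-886/3$ | $-1835/2$ | $1621/9$ | $-438$ |
| $F_{33}$ | $9511/81$ | $-143/36$ | $-4679/162$ | $5101/324$ |

### 3.3 Hard-scattering kernels of vertex type

Inside curly brackets we may set $B_3=\pm6B_1$ and $B_5=B_7=0$. Then $FB_1=f_\pm B_1$ and $FB_3=g_\pm B_1$, where

$$
f_\pm=1-ah_1+a^2(F_{11}\pm6F_{13}),\qquad g_\pm=\pm6(1-ah_3+a^2F_{33})+a^2F_{31}.\tag{3.9}
$$

Let $\widehat T(c)$ be the kernel of $\{Q(cB_1)\}$ for a colour structure $c$. The kernels (2.4) equal $\widehat T^L(f_+S)$ and $\widehat T^L(f_+O)$. Inverting $f_+$ gives

$$
\begin{aligned}
\widehat T^L(S)&=1+\tfrac89a+a^2\big[\tfrac29(V_2+6V)+\tfrac{220}{27}\big],\\
\widehat T^L(O)&=\tfrac29\big[a(V+6)+a^2\big(V_1+\tfrac{17}9V+\tfrac{80}9\big)\big].
\end{aligned}\tag{3.10}
$$

For the other chirality, rewrite the line that forms $M_2$ in terms of charge-conjugate fields:

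$$
\bar q\gamma_\mu P_Rq'=-\bar q'^{\,c}\gamma_\mu P_Lq^c,\qquad \bar q\gamma_\mu P_RT^Aq'=\bar q'^{\,c}\gamma_\mu P_L\bar T^Aq^c,\qquad\bar T^A=-(T^A)^T .
$$

This exchanges legs 3 and 4 and preserves the scheme. The light-ray operator that defines the LCDA changes sign like the singlet current, with $u\leftrightarrow\bar u$. Through two loops, replacing $T^A$ by $\bar T^A$ on this line only reverses its $d^{ABC}$, so $\kappa\to-\kappa$.

We therefore need the $\kappa$-dependence of (3.10). The function $V_2$ comes from the diagrams with two gluons exchanged between the fermion lines, whose colour factor is $\frac29$. For the octet operator the same diagrams have colour factors $\frac29(\kappa\pm\frac34)$, and no other diagram involves $\kappa$. Counterterms carry the colour factors of the diagrams they subtract. Hence $V_1-\kappa V_2$ is independent of $\kappa$.

The remaining dependence comes from $f_+^{-1}$. Its one-loop term gives $6\kappa V$. Its two-loop term depends on $\kappa$ in the $OS$ entry only through $w^2$. The coefficients of $w^2$ in $F_{11}$ and $F_{13}$ are $-\frac{29}6$ and $\frac{35}4$, so that in $f_+^{-1}$ is $36+\frac{29}6-\frac{105}2=-\frac{35}3$. With a bar denoting the argument $\bar u$,

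$$
\widehat T^R(S)=\overline{\widehat T^L(S)},\qquad \widehat T^R(O)=-\overline{\widehat T^L(O)}+\tfrac49\kappa a^2\big(\bar V_2+6\bar V-\tfrac{35}3\big).\tag{3.11}
$$

The wrong insertion follows from the Fierz identity:

$$
\widehat T^W(c)=\widehat T^L(\Phi c),\qquad\Phi=\big(\tfrac13,\,2,\,\tfrac49,\,-\tfrac13\big).\tag{3.12}
$$

To return to the CMM scheme we evaluate $\widehat T$ on $f_\pm S$, $f_\pm O$, $(g_\pm+10f_\pm)S$ and $(g_\pm+10f_\pm)O$, for $i=3,4,5,6$ respectively. The lower sign is used for $R$. The result is table 2.

**Table 2.** The kernels $T=T^{(0)}+\frac29\,(a\,k_1+a^2k_2)$. The rows $T^L_{3,4}$ and $T^W_{3,4}$ are the tree kernels of [4, 5]. The other eight two-loop entries are new.

| | $T^{(0)}$ | $k_1$ | $k_2$ |
|---|---|---|---|
| $T_3^L$ | $1$ | $0$ | $V_2$ |
| $T_4^L$ | $0$ | $V$ | $V_1$ |
| $T_5^L$ | $16$ | $288$ | $16V_2-48V+1792$ |
| $T_6^L$ | $0$ | $16V-48$ | $16V_1-64V-\frac{1328}3$ |
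| $T_3^R$ | $1$ | $0$ | $\bar V_2+12\bar V-33$ |
| $T_4^R$ | $0$ | $-\bar V-12$ | $-\bar V_1+\frac56\bar V_2+5\bar V+\frac{31}3$ |
| $T_5^R$ | $4$ | $-288$ | $4\bar V_2-5788$ |
| $T_6^R$ | $0$ | $-4\bar V$ | $-4\bar V_1+\frac{10}3\bar V_2-44\bar V+1428$ |
| $T_3^W$ | $\frac13$ | $2V$ | $2V_1+\frac13V_2+6V$ |
| $T_4^W$ | $\frac49$ | $-\frac13V-6$ | $-\frac13V_1+\frac49V_2-\frac{197}6$ |
| $T_5^W$ | $\frac{16}3$ | $32V$ | $32V_1+\frac{16}3V_2+240V-288$ |
| $T_6^W$ | $\frac{64}9$ | $-\frac{16}3V-240$ | $-\frac{16}3V_1+\frac{64}9V_2-\frac{3472}3$ |

These kernels inherit infrared finiteness and convergent convolutions from $V$, $V_1$ and $V_2$.

### 3.4 Penguin contractions

Let $Q_i^p$, $i=3,\dots,6$, be the term $q=p$ in $Q_i$. Then

$$
Q_{i+4}=-\tfrac12Q_i+\tfrac32\,(Q_i^u+Q_i^c).
$$

To extend $a_4^p$ we need the kernel $P_i^p$ of $Q_i^p$ in which the $p$ quark forms a closed loop. We relate it to the open contraction of $Q_{1,2}^p$. The equations below hold for Green functions projected on the colour flow of $a_4^p$, up to operators that vanish by the equations of motion.

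Integrate the $p$ loop first. Only its part $\ell$ with an odd number of Dirac matrices contributes. At most two gluons leave the loop, so $\ell$ depends on at most four vectors: two momenta and two polarizations. Thus $\ell=\ell_1+\ell_3$, with antisymmetric ranks one and three.

Reversing the loop shows that $\ell_1$ is a pure colour octet. It also shows that $\ell_3$, which first contributes at two loops, is proportional to $\{T^a,T^b\}$. In $a_4^p$ the external quarks lie on a single colour line, on which $\frac14d^{Aab}T^AT^aT^b=\kappa\cdot\frac12T^aT^a$ in any order. The closed contractions of the bare operators therefore reduce to two quantities, $\mathsf V=\mathcal O(a)$ and $\mathsf A=\mathcal O(a^2)$:

$$
OA_1\to\mathsf V,\qquad SA_3\to\mathsf A,\qquad OA_3\to\kappa\mathsf A,\qquad SA_1,\ SA_5,\ OA_5\to0.\tag{3.13}
$$

The closed traces of $A_1$ and $A_3$ give $-4\ell_1$ and $24\ell_3$. The open contraction gives $\gamma^\mu\ell\gamma_\mu=-2(1-\epsilon)\ell_1+2(1+\epsilon)\ell_3$. So, in $d$ dimensions,

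$$
(cA_1)_{\rm open}=\Big(\Phi c\,\Big[\frac{1-\epsilon}2A_1+\frac{1+\epsilon}{12}A_3\Big]\Big)_{\rm closed}.\tag{3.14}
$$

At one loop, the open contraction of $B_3-6B_1$ is $-4\epsilon(1+\epsilon)$ times that of $B_1$.

Let $\mathcal V$ and $\mathcal A$ be the renormalized closed contractions of $OB_1$ and $SB_3$. Their one-loop counterterms are $aH_0/\epsilon$ and, for $\mathcal V$, also $\frac{2a}{3\epsilon}Q_4$. Using (2.3) and (3.13) and solving for the bare quantities,

$$
\begin{aligned}
\mathsf V&=\Big(1+\frac{9a}{2\epsilon}+\frac{5a}2\Big)\mathcal V-\frac{2a}{3\epsilon}[Q_4]+a^2\Pi_V,\\
\mathsf A&=\mathcal A-a\Big(\frac{36}\epsilon-60\Big)\mathcal V+40a^2[Q_4]+a^2\Pi_A+\mathcal O(\epsilon).
\end{aligned}\tag{3.15}
$$

Each $\Pi$ is a sum of pure poles times tree-level operators. In the same way, (3.14) gives

$$
\begin{aligned}
[Q_2^p]&=(1-\epsilon)\Big[1-\frac a\epsilon+\frac{2a}3(1+\epsilon)\Big]\mathsf V+\frac7{72}(1+\epsilon)\mathsf A+\frac{2a}{3\epsilon}[Q_4]+a^2\Pi_2,\\
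[Q_2^p+6Q_1^p]&=(1-\epsilon)\,a\Big[\frac9\epsilon-3(1+\epsilon)\Big]\mathsf V+\frac14(1+\epsilon)\mathsf A+a^2\Pi_\Delta .
\end{aligned}\tag{3.16}
$$

The terms $\Pi_2$ and $\Pi_\Delta$ collect the known two-loop and dipole counterterms. In addition, $\Pi_2$ contains $-\frac2{3\epsilon^2}Z^{(1)}_{4j}Q_j$, which compensates for writing $[Q_4]$ in place of the bare operator.

Poles cancel separately for each tree-level structure, so we may replace the tree-level operators by their kernels (2.5). Appendix A gives

$$
\Pi_2=-\frac{388}{243\epsilon^2}+\frac1\epsilon\Big(\frac{3392}{729}+\frac{19}{27}T_8\Big),\qquad \Pi_\Delta=\frac4{3\epsilon^2}+\frac1\epsilon\Big(-\frac49+\frac94T_8\Big).
$$

Now insert (3.15) into (3.16). The poles multiplying $\mathcal V$ cancel identically. Cancellation of the others requires

$$
\Pi_A=\frac{16}{3\epsilon^2}-\frac1\epsilon\Big(\frac{160}9+9T_8\Big),\qquad\Pi_V=\frac{190}{243\epsilon^2}-\frac r\epsilon,\qquad r=\frac{1580}{729}-\frac{37}{216}T_8 .\tag{3.17}
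$$

What remains is a relation between finite operators, and hence between kernels. With $\Delta_p=\widetilde T_{2p}+6\widetilde T_{1p}$ and $R=\frac23a\widetilde T_4+a^2r$, it reads

$$
\Delta_p=\tfrac14\mathcal A-6a\mathcal V-\tfrac94a^2T_8,\qquad\widetilde T_{2p}=(1+2a)\mathcal V+\tfrac7{72}\mathcal A+R-\tfrac78a^2T_8 .\tag{3.18}
$$

Including their one-loop counterterms, the closed contractions of $SB_1$ and $OB_3$ are $-6a\mathsf V$ and $\kappa\mathsf A+[-6\epsilon+27a+\kappa a(36/\epsilon-60+60\epsilon)]\mathsf V$. Inserting (3.15) and subtracting the poles gives $-6a\mathcal V$ and $\kappa\mathcal A+6R$. Solving (3.18), we obtain

$$
\begin{aligned}
\mathcal V&=\big(1-\tfrac{13}3a\big)(\widetilde T_{2p}-R)-\tfrac7{18}\Delta_p,&\mathcal A&=4\Delta_p+24a\mathcal V+9a^2T_8,\\
P_3^p&=-6a\mathcal V,\qquad P_4^p=\mathcal V,&P_5^p&=\mathcal A-60a\mathcal V,\qquad P_6^p=10\mathcal V+\tfrac5{12}\mathcal A+6R .
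\end{aligned}\tag{3.19}
$$

### 3.5 Flavour-singlet vector mesons

For $M_2=\omega,\phi$, the $q\bar q$ line of the meson may also be attached to the rest of the diagram by gluons alone. One gluon is forbidden by colour, and three require $\mathcal O(\alpha_s^3)$. Two gluons in a colour singlet produce a C-even pair, which does not contribute to these mesons. The same argument removes the one-loop right insertion of the bare $Q_4$ counterterm.

The two-loop penguin counterterm $Z_{i3}Q_3+Z_{i5}Q_5$ does survive. We have $G_3=A_3+(10-6\epsilon)A_1$, and only $A_1$ creates a C-odd pair. The counterterm therefore contributes $2[Z_{i3}+(10-6\epsilon)Z_{i5}]$ to $\alpha_3$. Its poles must cancel, which leaves $a^2\delta_i$ with

$$
\delta_i=-12\,Z^{(2),1}_{i5}\big|_{\rm penguin}.\tag{3.20}
$$

For $i=1,\dots,6$, the vertex-type part of $Z^{(2),1}_{i5}$ is $0,\,0,\,\frac89,\,-\frac{49}{648},\,83,\,-\frac{4313}{81}$. The last two values follow from (3.7) and (3.8). Subtracting these from the totals in appendix A gives $\delta_1,\dots,\delta_6$.

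For $Q_{7-10}$ we need the counterterm of a single closed loop. We repeat section 3.4 for a colour-singlet $q\bar q$ pair and keep the coefficient of $Q_5$. Now $OA_3\to0$, the terms $a\mathcal V$ and $a^2[Q_4]$ drop out, and $\frac7{72}$ in (3.16) becomes $\frac1{36}$.

In this projection $\Pi_2=-\frac2{27\epsilon^2}+\frac{14}{81\epsilon}$ and $\Pi_\Delta=\frac1\epsilon$. It follows that $\Pi_A=-\frac4\epsilon$ and $\Pi_V=\frac2{27\epsilon^2}+\frac1{81\epsilon}$. The simple-pole counterterms of $Q^p_{3},\dots,Q_6^p$ are thus $z_i=0,\,-\frac1{81},\,4,\,\frac{26}{81}$, and $\delta_{i+4}=-\frac12\delta_i-36z_i$. Altogether,

$$
(\delta_1,\dots,\delta_{10})=\Big(-\tfrac{134}{81},\,-\tfrac{56}{27},\,-\tfrac{112}{27},\,-\tfrac{208}{81},\,-\tfrac{8464}{27},\,-\tfrac{5752}{81},\,\tfrac{56}{27},\,\tfrac{140}{81},\,\tfrac{344}{27},\,\tfrac{1940}{81}\Big).\tag{3.21}
$$

### 3.6 Checks

The seven redundant equations behind (3.8) are satisfied. The derivation also reproduces several published two-loop results that were not used as input.

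First, $T_3^W$ and $T_4^W$ agree with the colour-suppressed tree amplitude in eq. (28) of the second paper of [4]. This includes the constant $-197/6$, which required a separate two-loop calculation there.

Second, table 1 implies

$$
f_+^{-1}g_+-6=-48a\big(w-\tfrac12\theta\big)+a^2\Big(\tfrac{3584}9,\,-\tfrac{1760}3,\,-\tfrac{2656}{27},\,-\tfrac{3908}9\Big).\tag{3.22}
$$

The two-loop entries are minus the finite renormalization constants of $E^{(1)}_{1,2}$ in appendix A.2 of [17], as they must be. Applying section 3.4 to the open contractions of these operators also reproduces the dipole entries $-761/162$ and $-454/27$ of that matrix.

Third, (3.19) fixes the charm-mass dependence of two combinations of the convoluted kernels $I_i$ of [8]. In both, the vertex-type charm loops cancel, leaving the closed loop and the vacuum polarization. Up to terms independent of $z_c=m_c^2/m_b^2$,

$$
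\begin{aligned}
I^{(2)}_5-16I^{(2)}_3-4\big(I^{(2)}_{2c}+6I^{(2)}_{1c}\big)&=4I^{(2)}_{8g}-\tfrac{784}{27}I_c^{(1)},\\
I^{(2)}_6-10I^{(2)}_4+I^{(2)}_3-\tfrac53\big(I^{(2)}_{2c}+6I^{(2)}_{1c}\big)&=-\tfrac23I^{(2)}_{8g}-\tfrac{832}{81}I_c^{(1)}.
\end{aligned}\tag{3.23}
$$

The analytic terms proportional to $L$ in [8] obey these relations exactly. For the remaining terms, take the asymptotic LCDA and go from $z_c=0.25$ to $z_c=0.09$. With the fits of [8], the imaginary parts of the left-hand sides change by $-8.282\pi$ and $-4.013\pi$. Those of the right-hand sides change by $-8.282\pi$ and $-4.016\pi$, in agreement within the accuracy of the fits.

## 4 Penguin amplitudes with NNLO accuracy

### 4.1 Analytic expressions

Write $\langle T\rangle=\int_0^1du\,T(u)\,\phi_{M_2}(u)$. The electroweak penguin coefficients are

$$
a_9=\sum_{i=3}^6C_{i+4}\langle T_i^L\rangle,\qquad a_7=\sum_{i=3}^6C_{i+4}\langle T_i^R\rangle,\qquad a_{10}=\sum_{i=3}^6C_{i+4}\langle T_i^W\rangle,\tag{4.1}
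$$

with the kernels of table 2. The QCD penguin coefficient of the full Hamiltonian is

$$
a_4^p=a_4^p\big|_{\text{ref. [8]}}+\sum_{i=3}^6C_{i+4}\,\Big\langle\tfrac12\big(T_i^W-\widetilde T_i\big)+\tfrac32\big(P_i^u+P_i^c\big)\Big\rangle.\tag{4.2}
$$

The LCDAs of $\omega$ and $\phi$ are symmetric under $u\leftrightarrow\bar u$. Adding $T_i^L$, $T_i^R$ and the constants (3.21) gives, for both $p=u$ and $p=c$,

$$
\begin{aligned}
\alpha_3^p={}&2C_3+20C_5+\tfrac29a\,\big\langle-12C_4+C_6(12V-48)\big\rangle\\
&+\tfrac29a^2\Big\langle C_3(2V_2+12V-33)+C_4\big(\tfrac56V_2+5V+\tfrac{31}3\big)+C_5(20V_2-48V-3996)\\
&\qquad\quad+C_6\big(12V_1+\tfrac{10}3V_2-108V+\tfrac{2956}3\big)\Big\rangle+a^2\sum_{i=1}^{10}C_i\delta_i .
\end{aligned}\tag{4.3}
$$

The Gegenbauer moments of $V_{1,2}$ are known in closed form, including the charm mass [5]. Equations (4.1) and (4.3) are therefore fully analytic through the second moment.

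### 4.2 Numerical results

The numbers below follow by direct substitution of published values. For the asymptotic LCDA, $\mu=m_b$ and $m_c/m_b=0.3$, ref. [4] gives

$$
\langle V\rangle=-22.500-9.425i,\qquad\langle V_1\rangle=-178.38-349.44i,\qquad\langle V_2\rangle=322.19+320.94i .\tag{4.4}
$$

Table 3 lists the resulting two-loop kernels.

**Table 3.** Coefficients of $a^2$ in the convoluted kernels.

| $i$ | $\langle T_i^L\rangle$ | $\langle T_i^R\rangle$ | $\langle T_i^W\rangle$ |
|---|---|---|---|
| 3 | $71.6+71.3i$ | $4.3+46.2i$ | $-85.4-144.1i$ |
| 4 | $-39.6-77.7i$ | $76.6+126.6i$ | $37.7+57.6i$ |
| 5 | $1784+1242i$ | $-1000+285i$ | $-2151-2607i$ |
| 6 | $-413-1108i$ | $935+641i$ | $463+921i$ |

To illustrate the size of the correction to $\alpha_3$, we take $\alpha_s=0.216$ and neglect $C_{7-10}$. We use the NNLO Wilson coefficients at $\mu=4.8$ GeV from [18],

$$
C_{1,\dots,6}=-0.2632,\ 1.0111,\ -0.0055,\ -0.0806,\ 0.0004,\ 0.0009 .
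$$

The form-factor term is then

$$
\alpha_3^p/10^{-2}=-0.30+[0.26-0.04i]_{\rm 1\,loop}-[0.08+0.13i]_{\rm 2\,loop}-[0.05]_{\delta_i}=-0.17-0.17i .\tag{4.5}
$$

The rounding of $C_5$ leaves the tree-level entry uncertain by about $0.1$. Its effect on the two-loop entries is a few per cent. We do not attempt a full error analysis.

The two-loop imaginary part is about three times the one-loop one, and (4.3) shows why. At one loop only the small coefficient $C_6$ multiplies a phase. The much larger $C_4$ first does so at two loops, through the $d^{ABC}$ colour structure.

For comparison, the whole two-loop form-factor term of $a_4^c(\pi\bar K)$ is $(-0.44-0.12i)\times10^{-2}$ [8]. The new imaginary part is of the same size and sign. It enters $B\to\phi K$ through $\alpha_3^p+\alpha_4^p$ and $B\to\omega K$ through $2\alpha_3^p$, so it cannot be omitted from an NNLO analysis of these modes.

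## 5 Conclusion

We have extended the two-loop penguin calculation of [8] to the colour-suppressed QCD penguin amplitude of vector mesons, to both electroweak penguin amplitudes, and to the contribution of $Q_{7-10}$ to $a_4^p$. The results are (4.1)–(4.3). Together with [4–8], they give the leading-power form-factor term at $\mathcal O(\alpha_s^2)$ for all ground-state pseudoscalar and vector final states, apart from the singlet emission of $\eta$ and $\eta'$. That case and the scalar penguin coefficient $a_6^p$ remain open.

## A Renormalization constants

The entries below are taken from appendix A of [8], which is based on [10, 17]. We write $Z^{(2),k}$ for the coefficient of $a^2/\epsilon^k$. In the colour notation of section 3.2,

$$
\begin{aligned}
Z^{(2),1}_{CC}&=\big(3,\tfrac{349}{12},-\tfrac{515}{54},\tfrac{317}{36}\big),&
Z^{(2),1}_{CE^{(1)}}&=\big(\tfrac89,\tfrac{1031}{144},-\tfrac{49}{648},\tfrac{4493}{864}\big),\\
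\zeta\equiv Z^{(2),1}_{CE^{(2)}}&=\big(-\tfrac7{72},-\tfrac{35}{192},-\tfrac{35}{864},\tfrac1{384}\big),&
\eta&=\big(\tfrac{23}{18},\tfrac{449}{36},\tfrac{179}{162},\tfrac{463}{108}\big).
\end{aligned}
$$

Here $\eta$ describes $Q_{5,6}\to E^{(1)}$. The mixings $Q_{3,4}\to E^{(1)}$ and $Q_{5,6}\to E^{(2)}$ both equal $\zeta$. Penguin diagrams do not contribute to these blocks, since they place at most three Dirac matrices on the $q\bar q$ line.

The blocks $B_n\to B_m$ of the vertex-type $Z^{(2),1}$ are therefore

$$
Z_{1\to1}=Z^{(2),1}_{CC}-6Z^{(2),1}_{CE^{(1)}},\qquad Z_{1\to3}=Z^{(2),1}_{CE^{(1)}},\qquad Z_{1\to5}=\zeta,\qquad Z_{3\to5}=\eta+4\zeta .
$$

The mixing into $Q_j$, $j=3,\dots,6$, is given by

$$
\begin{aligned}
Z^{(1)}_{2j}&=-6Z^{(1)}_{1j}=\big[0,\tfrac23,0,0\big],&Z^{(1)}_{4j}&=\big[-\tfrac{20}9,-\tfrac{50}9,\tfrac29,\tfrac5{12}\big],\\
Z^{(2),2}_{1j}&=\big[\tfrac{10}{81},\tfrac{209}{162},-\tfrac1{81},-\tfrac5{216}\big],&Z^{(2),2}_{2j}&=\big[-\tfrac{20}{27},-\tfrac{128}{27},\tfrac2{27},\tfrac5{36}\big],\\
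Z^{(2),1}_{1j}&=\big[-\tfrac{353}{243},-\tfrac{1567}{972},\tfrac{67}{486},-\tfrac{35}{648}\big],&Z^{(2),1}_{2j}&=\big[-\tfrac{104}{81},\tfrac{338}{81},\tfrac{14}{81},\tfrac{35}{108}\big].
\end{aligned}
$$

The coefficients of $a/\epsilon$ for the mixing of $Q_1^p$ and $Q_2^p$ into $Q_{8g}$ are $\frac{167}{648}$ and $\frac{19}{27}$. For $i=3,\dots,6$, the totals $Z^{(2),1}_{i5}$ are $\frac{100}{81}$, $\frac{269}{1944}$, $\frac{8839}{81}$ and $-\frac{11501}{243}$.

## B Evaluation of the finite renormalization

The $A_n$ obey $(\gamma^\mu\otimes\gamma_\mu)A_n=A_{n+1}+n(d-n+1)A_{n-1}$, and the $B_n$ obey the same recursion with $d=4$. Then (3.2) gives

$$
\begin{aligned}
YB_1&=B_3+6\epsilon B_1,\qquad YB_3=B_5+14\epsilon B_3+(36+48\epsilon^2)B_1,\\
YB_5&=B_7+22\epsilon B_5+(320\epsilon+160\epsilon^2)B_3+(960\epsilon+1920\epsilon^2)B_1 .
\end{aligned}
$$

Write $Y=Y_0+\epsilon Y_1+\epsilon^2Y_2$. Since $X_{13}=(\gamma^\mu\otimes\gamma_\mu)^2-d$, we have

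$$
\xi=\xi_0-\tfrac12(Y-Y_0)+\tfrac{10}3\epsilon-\tfrac23\epsilon^2,\qquad\xi_0B_n=[n(4-n)-2]B_n .
$$

With $v=w-\frac12\theta$ it follows that

$$
H_0=-\tfrac83+\theta\xi_0+wY_0,\qquad H_1=\tfrac{10}3\theta+vY_1,\qquad H_2=-\tfrac23\theta+vY_2 .
$$

The diagonal blocks of $H_1$ are $h_n=\frac{10}3\theta+(4n+2)v$. The required blocks of $[H_0,H_1]$ are $6[\theta,w]$ for $1\to1$, $14[\theta,w]-320vw$ for $3\to3$, and $wh_n-h_{n+2}w$ for $n\to n+2$.

The first line of (3.7) determines $K_0$ from appendix A. Comparison with (3.5) yields

$$
\begin{aligned}
1\to3:&\quad\big(0,\tfrac{371}{144},\tfrac{371}{648},\tfrac{1805}{864}\big)=(c_5+2c_7)w+(c_6+2c_8)w',\\
3\to5:&\quad\big(0,-\tfrac{265}{144},\tfrac{2327}{648},\tfrac{1025}{864}\big)=(c_5-6c_7)w+(c_6-6c_8)w'-8c_9[\theta,w],\\
1\to5:&\quad\zeta=c_3+c_4\sigma+\tfrac1{12}(c_7\theta+c_8\theta'),\\
1\to1:&\quad\big(\tfrac{29}{27},-\tfrac{35}8,-\tfrac{35}{36},-\tfrac{6547}{432}\big)=c_1+48c_3+(c_2+48c_4)\sigma+(c_5+2c_7)\theta+(c_6+2c_8)\theta'.
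\end{aligned}
$$

The colour operators are

$$
w'=\big(0,\tfrac56,\tfrac5{27},-\tfrac{55}{36}\big),\quad[\theta,w]=\big(0,-\tfrac92,1,0\big),\quad\theta'=\big(-\tfrac{40}9,5,\tfrac{10}9,\tfrac{25}{18}\big),\quad\sigma=\big(\tfrac{88}9,5,\tfrac{10}9,\tfrac{73}9\big).
$$

The first two equations fix $c_5,\dots,c_9$, the third fixes $c_3,c_4$, and the last fixes $c_1,c_2$. The $3\to3$ block of $K_0$, used in section 3.5, equals its $1\to1$ block.

The operator $K_1$ is (3.5) without $c_{1},c_2$ and with each Dirac monomial replaced by its $\mathcal O(\epsilon)$ coefficient from table 4. Inserting it and the last three rows of that table into the second line of (3.7) gives table 1.

**Table 4.** Coefficients of $\epsilon$ in the Dirac monomials (first six rows), and the other ingredients of $F^{(2)}$.

| | $1\to1$ | $1\to3$ | $3\to1$ | $3\to3$ |
|---|---|---|---|---|
| $\xi$ | $1/3$ | $0$ | $0$ | $-11/3$ |
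| $Y$ | $6$ | $0$ | $0$ | $14$ |
| $\xi^2$ | $2/3$ | $0$ | $0$ | $-22/3$ |
| $Y^2$ | $0$ | $20$ | $1680$ | $320$ |
| $\{\xi,Y\}$ | $12$ | $-10/3$ | $-600$ | $-132$ |
| $[\xi,Y]$ | $0$ | $-4$ | $-336$ | $-160$ |
| $[H_0,H_2]$ | $-48vw$ | $\frac23[\theta,w]$ | $72[\theta,w]-1920vw$ | $48wv-160vw$ |
| $H_2$ | $-\frac23\theta$ | $0$ | $48v$ | $-\frac23\theta$ |
| $H_1^2$ | $h_1^2$ | $0$ | $0$ | $h_3^2$ |
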